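\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}\newtheorem*{remark}{Remark}
\theoremstyle{definition}\newtheorem*{definition}{Definition}
\DeclareMathOperator{\Reg}{Reg}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}

\title[Horton's Laws for the Directed Landscape]{The Register Function and Horton's Laws\\ for the Geodesic Tree of the Directed Landscape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In a uniform random binary tree, the number of branches of Horton--Strahler order $r$ decays like $4^{-r}$. We prove laws of this kind for the geodesic tree of the directed landscape, the limiting drainage network of the Kardar--Parisi--Zhang class. There is a constant $R\in(2,\infty)$ such that the density, the mean length and the mean area of the $r$-branches are $R^{-r}$, $R^{3r/5}$ and $R^{r}$, up to factors polynomial in $r$. The register function of the tree that drains a box of area $n$ is $\log_R n+O(\log\log n)$, and its fluctuations are bounded, with doubly exponential tails.
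\end{abstract}
\maketitle

\section{Introduction}

This paper studies the tree reduction behind the register function on a random tree that fills the plane.

For uniform binary trees, Hackl, Heuberger and Prodinger~\cite{HHP} analyze the reduction $\Phi$ that erases the leaves and contracts the resulting chains. The register function counts how often $\Phi$ can be applied. An exact functional equation shows that a tree of size $n$ has about $n/4^r$ branches of order $r$. Geometric laws of this type were first observed in rivers, and are named after Horton. A river network is not a uniform tree, however. Its basins compete for the same land, they are dependent over long distances, and no functional equation is available.

We prove Horton's laws for the network formed by optimal paths in a two-dimensional random medium. We work with the scaling limit of such networks, the directed landscape. The two groups of results are sketched below.

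\subsection{The Register Function}

From every point of the plane, a geodesic of the directed landscape runs to infinity in the vertical (time) direction. These geodesics coalesce and form a tree. Since this tree branches at all scales, a threshold for the start of a channel is needed, as in hydrology. We keep the points reached by a geodesic that has been running for one unit of time. By scale invariance, the size of the threshold is immaterial.

Let $S(\ell)$ be the register function of the tree that drains a box of height $\ell$ and width $2\ell^{2/3}$. Theorem~\ref{thm:register} shows that, for a constant $R$,
\[
\E S(\ell)=\log_R\ell^{5/3}+O(\log\log\ell),
\]
and that $S(\ell)-\E S(\ell)$ has doubly exponential tails, uniformly in $\ell$. Theorem~\ref{thm:uniform} determines the order of all points of a large region at once, in terms of the widths of their basins.

\subsection{Horton's Laws}

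An $r$-branch is a maximal chain of points of order $r$. Theorem~\ref{thm:horton} gives the laws of branch numbers, lengths and areas, all in terms of the same constant $R$. Theorem~\ref{thm:side} shows that $R$ is strictly larger than the ratio $2$ of a complete binary tree. Table~\ref{tab} collects the results.

\begin{table}[ht]
\centering
\begin{tabular}{|c||cc|}\hline
quantity & behavior & result\\\hline\hline
register function, area $n$ & $\log_R n+O(\log\log n)$ & Theorem~\ref{thm:register}\\
its fluctuations & $O(1)$ & Theorem~\ref{thm:register}\\
density of $r$-branches & $R^{-r}r^{O(1)}$ & Theorem~\ref{thm:horton}\\
mean length & $R^{3r/5}r^{O(1)}$ & Theorem~\ref{thm:horton}\\
mean area & $R^{r}r^{O(1)}$ & Theorem~\ref{thm:horton}\\
Horton ratio & $2<R<\infty$ & Theorem~\ref{thm:side}\\\hline
\end{tabular}
\vspace{1ex}
\caption{Results for the geodesic tree}\label{tab}
\end{table}

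The main obstacle is that a point of order $r$ depends on $2^r$ distant pieces of the tree, while correlations in time decay only polynomially. We therefore maximize the order over the geodesic trees towards \emph{all} targets in an interval. This maximum is a local quantity, and we prove that it is sharply concentrated. The absence of geodesic $3$-stars at a fixed time then shows that the maximization gains only a bounded amount. Finally, scale invariance makes the typical order almost additive in the logarithm of the scale.

We do not compute $R$, we do not remove the factors $r^{O(1)}$, and we do not treat the lattice models that converge to the directed landscape.

\section{Geodesic Trees and the Register Function}

\subsection{Motivation and Preliminaries}

Stream orders go back to Horton~\cite{Ho} and Strahler~\cite{St}. For uniform binary trees, the register function was analyzed by Flajolet, Raoult and Vuillemin~\cite{FRV} and by Kemp~\cite{Ke}. Other Galton--Watson trees are treated in \cite{BWW,BDR,Kh}. For Kingman's coalescent, Kovchegov and Zaliapin~\cite{KZ17} proved that the $r$th root of the density of $r$-branches converges; see \cite{KZ20} for a survey. These proofs use a branching property or a closed system of equations. For a numerical study of Horton's laws in a planar network, see~\cite{DR}. Depths and areas of basins in geodesic trees are studied in \cite{BBB,BB}, but we know of no earlier result on their orders.

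The directed landscape $\cL(x,s;y,t)$, $s<t$, is the random continuous function constructed in~\cite{DOV}. It satisfies $\cL(p;q)=\max_y\{\cL(p;y,t)+\cL(y,t;q)\}$ for each intermediate time $t$. A \emph{geodesic} is a continuous path $t\mapsto(\gamma(t),t)$ along which $\cL$ is additive. We use the following known facts.

\begin{enumerate}[(L1)]
\item The restrictions of $\cL$ to time intervals with disjoint interiors are independent. Any two points at different times are joined by a rightmost geodesic. The law of the family of geodesics is invariant under translations, scalings $(x,t)\mapsto(\ell^{2/3}x,\ell t)$ and shears $(x,t)\mapsto(x+bt,t)$. See \cite[Sections 10 and 13]{DOV}.

\item For all $u=(x,s;y,t)$,
\[
\Big|\cL(u)+\frac{(y-x)^2}{t-s}\Big|\le\mathcal C\,(t-s)^{1/3}\log^{4/3}\!\Big(\frac{2(\|u\|+2)}{t-s}\Big)\log^{2/3}(\|u\|+2),
\]
where $\P(\mathcal C>m)\le Ce^{-cm^{3/2}}$ \cite[Corollary 10.7]{DOV}.

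\item From each point $p$ there is a rightmost infinite geodesic $\Gamma_p$ of asymptotic slope $0$, and any two of these coalesce. There is a continuous function $W$ such that $\Gamma_p(t)$ is the largest maximizer of $y\mapsto\cL(p;y,t)+W(y,t)$. For fixed $t$, the process $W(\cdot,t)-W(0,t)$ is a two-sided Brownian motion of variance $2$, independent of $\cL$ up to time $t$. See \cite[Section 3]{RV} and \cite[Sections 5--7]{BSS}.

\item Two given intervals of length $\varepsilon$, at times $0$ and $1$, are joined by two disjoint geodesics with probability at most $C\varepsilon^{4/3}$. This follows by a shear from the bound $\varepsilon^{3/2-o(1)}$ of \cite[Theorem 1.16]{BGH}, which builds on~\cite{Ha}.

\item Two interior points of a geodesic are joined by a unique geodesic \cite{Bh,Da}. The points at which three otherwise disjoint geodesics end, called $3$-stars, form a set of Hausdorff dimension at most $2$ for the metric $|t-s|^{1/3}+|y-x|^{1/2}$ \cite[Theorem 1.5]{Da}.

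\item Rescaled exponential last passage percolation converges to $\cL$, jointly with its geodesics between fixed points~\cite{DV}.
\end{enumerate}

By (L5), the times of $3$-stars form a set of dimension at most $2/3$, hence of Lebesgue measure zero. Fubini's theorem and translation invariance show that almost surely \emph{there is no $3$-star at time $1$}. We work with completed $\sigma$-fields, so that events asserting the existence of geodesics are measurable.

The \emph{flow} $F_z$ towards a point $z$ assigns to each earlier point the rightmost geodesic to $z$. The flow $\Gamma$ assigns $\Gamma_p$ to $p$. In either case, every segment of a path is the rightmost geodesic between its endpoints. Two paths that meet coincide afterwards, so paths keep their order from left to right. Two points are \emph{unrelated} if neither lies on the path of the other.

\begin{definition}
For the flow $\Gamma$, the \emph{basin} of $v$ is the set of points whose path contains $v$. The \emph{depth} of $v$ is the supremum of the durations of the $\Gamma$-segments ending at $v$. The \emph{width} $w(v)$ is the supremum of the lengths of the horizontal segments in the basin. The \emph{network} $\mathcal N$ consists of the endpoints of $\Gamma$-segments of duration $1$. The reduction and the \emph{order} are given by
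\begin{gather*}
\Phi(A)=\{v:\text{the basin of $v$ contains two unrelated points of $A$}\},\\
\Reg(v)=\max\{r:v\in\Phi^r(\mathcal N)\}.
\end{gather*}
\end{definition}

On a finite binary tree, $\Phi$ removes the chains that end in leaves, so these are the reduction and the register function of~\cite{HHP}. Orders are certified by embedded complete binary trees.

\begin{definition}
Fix a flow. A \emph{$0$-pattern} is a path segment of duration $1$, running from its \emph{source} to its \emph{root}. An \emph{$(r+1)$-pattern} consists of two $r$-patterns with unrelated roots, together with the paths from these roots to their junction, which is the new root. The \emph{duration} of a pattern is the time from its earliest source to its root. If the initial segments have duration $h$ instead of $1$, we speak of a pattern with \emph{threshold} $h$.
\end{definition}

By induction, $\Reg(v)\ge r$ if and only if the basin of $v$ contains an $r$-pattern of $\Gamma$. An $(r+s)$-pattern contains $2^s$ disjoint $r$-patterns with unrelated roots. If each of these is replaced by an $r'$-pattern in the basin of its root, the result is an $(r'+s)$-pattern.

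Throughout, $C$ and $c$ denote positive constants that may change from line to line, and $N$ is an integer larger than a suitable constant. A statement holds \emph{$N$-typically} if its probability is at least $1-Ce^{-N}$. Since $N$ may be replaced by $CN$, we can take unions of $e^{CN}$ exceptional events at the cost of larger constants. We write
\begin{gather*}
B(\ell)=[-\ell^{2/3},\ell^{2/3}]\times[-\ell,0],\\
Q_N(\ell)=[-e^N\ell^{2/3},e^N\ell^{2/3}]\times[-e^N\ell,e^N\ell],\qquad Q_N=Q_N(1).
\end{gather*}
To use a statement \emph{at scale $\ell$} means to apply it after the scaling in (L1).

We begin with two estimates on geodesics. The first is standard; compare \cite[Section 12]{DOV} and~\cite{GZ}.

\begin{proposition}\label{p:reg}
The following statements hold $N$-typically.
\begin{enumerate}[(a)]
\item Every geodesic $\gamma$ with endpoints in $Q_N$, whose chord has slope $b$, satisfies
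\[
|\gamma(t+h)-\gamma(t)-bh|\le N^C(h+e^{-N})^{2/3}.
\]
\item Every $\Gamma$-segment of duration $h\le e^N$ with an endpoint in $Q_N$ has horizontal extent at most $N^C(h+e^{-N})^{2/3}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume $\mathcal C\le N$. Let a point split a geodesic of duration $h$ into parts of durations $h_1$ and $h_2$, and let $D$ be its horizontal distance from the chord. By additivity, $D^2h/(h_1h_2)\ge4D^2/h$ is at most the sum of three error terms from (L2). This gives first $D\le e^{CN}$, and then $D\le N^C(h+e^{-N})^{2/3}$.

The same bound applies to all subsegments. Hence the chord slopes over time intervals $J\subset J'$ with $e^{-N}\le|J|$ and $|J'|\le2|J|$ differ by at most $N^C|J|^{-1/3}$. Summing along a chain of doublings proves (a) for $h\ge e^{-N}$. A shorter interval lies in one of length $e^{-N}$, unless the whole geodesic is shorter still. In both cases the bound on $D$ completes (a).

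For (b), let $T=3e^N$. Brownian estimates give, $N$-typically,
\[
|W(y,T)-W(x,T)|\le N^CT^{1/3}(1+|y-x|T^{-2/3})\qquad(|x|\le e^N,\ y\in\mathbb R).
\]
By (L2) and (L3), $|\Gamma_p(T)-x|\le N^CT^{2/3}$ for all $p=(x,s)\in Q_N$. Now (a) covers the segments that start in $Q_N$. A segment that ends in $Q_N$ starts in $Q_{3N}$, because it cannot cross the paths that start on the vertical sides of $Q_{3N}$.
\end{proof}

The second estimate uses path counting in the manner of~\cite{BHS}.

\begin{proposition}\label{p:thin}
For every $K$ there is $C$ such that the following holds $N$-typically for geodesics in $Q_N$ of horizontal extent at most $N^K$.
\begin{enumerate}[(a)]
\item Two disjoint ones on a common time interval of length $1/2$ are at distance at least $N^{-C}$ at some time.
\item At most $N^C$ pairwise disjoint ones of duration $1$ meet any unit square.
\end{enumerate}
\end{proposition}

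\begin{proof}
Let $\tau=1/(16N)$ and $\varepsilon=N^{-C}$. Suppose that two such disjoint geodesics are within $\varepsilon$ of each other at $6N+1$ consecutive multiples of $\tau$. Record the first time, and the positions of one geodesic rounded to multiples of $\varepsilon$. There are at most $e^{3N}\varepsilon^{-1}(3N^K/\varepsilon)^{6N}$ records. By (L1) and (L4), each occurs with probability at most $(CN\varepsilon^{4/3})^{6N}$. The total is below $e^{-N}$ if the exponent in $\varepsilon$ is large enough. This proves (a), with the time in $\tau\mathbb Z$.

In (b), at least a sixth of the geodesics share a time interval of length $1/2$. Order these from left to right. They lie in a strip of width $3N^K$, so at any time at most $3N^K/\varepsilon$ neighboring pairs are more than $\varepsilon$ apart. Every neighboring pair is that far apart at one of $O(N)$ grid times.
\end{proof}

\begin{corollary}\label{c:basic}
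\begin{enumerate}[(a)]
\item $N$-typically, if two $\Gamma$-segments of duration $1$ end at $v\in Q_N$ and meet only there, then the region between them contains a square of side $N^{-C}$. This square lies in the basin of $v$.
\item The largest number of disjoint $\Gamma$-segments of duration $\ell$ that meet $B(\ell)$ has mean at most $C$. $N$-typically, all points of $Q_N$ have depth at most $e^{CN}$. Almost surely, all basins are bounded and all orders are finite.
\item Almost surely, if geodesics $\gamma_k$ converge uniformly to $\gamma$ on $[0,1]$, then $\gamma_k=\gamma$ on any given compact subinterval of $(0,1)$ for large $k$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), Proposition~\ref{p:thin}(a) gives a gap, and Proposition~\ref{p:reg}(b) shows that it persists for a time $N^{-C}$.

The first claim in (b) follows from the same two propositions at scale $\ell$. By translation invariance, the points of depth greater than $\ell$ on a horizontal line then have density at most $C\ell^{-2/3}$. Depth increases along paths, and $N$-typically all paths from $Q_N$ cross time $e^N$ in $[-e^{2N},e^{2N}]$. Taking $\ell=e^{5N}$ gives the second claim. Basins are therefore bounded, and they contain boundedly many disjoint $0$-patterns.

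For (c), Proposition~\ref{p:thin}(a) at small scales shows that $\gamma_k$ eventually meets $\gamma$ at interior times close to $0$ and close to $1$. Between these times the two agree by (L5).
\end{proof}

\subsection{Patterns in a Box}

For $\ell\ge1$ consider the patterns whose sources lie in $B(\ell)$ and whose root has time at most $0$. Let $Y(\ell)$ be the largest order of such a pattern of $\Gamma$. Let $X(\ell)$ be the largest order of such a pattern of $F_z$, maximized over all
\[
z\in[-\ell^{2/3},\ell^{2/3}]\times\{\ell\}.
\]
Both variables are nonnegative, and finite by Proposition~\ref{p:thin}(b). Unlike $Y(\ell)$, the variable $X(\ell)$ depends only on the times $[-\ell,\ell]$.

The \emph{copy} of $X(\ell)$ with base $(x_0,t_0)$ and slope $b$ is the same quantity in the coordinates $(x-x_0-b(t-t_0),\,t-t_0)$. It has the law of $X(\ell)$. A \emph{grid copy} is one with
\[
t_0\in\tfrac12\ell\,\mathbb Z,\qquad x_0\in\tfrac14\ell^{2/3}\mathbb Z,\qquad b\in\tfrac14\ell^{-1/3}\mathbb Z .
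\]

\begin{proposition}\label{p:trigger}
For every $K$ there is $C$ with the following property. Consider an $r$-pattern of any flow, of duration at most $d$, and let $\ell\ge N^Cd$. Suppose that its paths continue for time $3\ell/2$ after the root, and that until then they move at most $N^K(h+d)^{2/3}$ horizontally in any time $h$. Then some grid copy of $X(\ell)$ is at least $r$. This copy has $|b|\le N^C\ell^{-1/3}$, and its base is within $N^C\ell^{2/3}$ horizontally and $\ell/2$ vertically of the root.
\end{proposition}

\begin{proof}
Let $t_0$ be the first grid time not before the root, and let $z$ be the point of the path at time $t_0+\ell$. The pattern is a pattern of $F_z$. Choose a grid slope $b$ such that the line of slope $b$ through the root passes within $\ell^{2/3}/4$ of $z$. Choose $x_0$ within $\ell^{2/3}/8$ of this line at time $t_0$. In the new coordinates, $z$ is an admissible target. The sources are within $N^K(2d)^{2/3}+|b|d\le\ell^{2/3}/2$ of the root horizontally, so they lie in $B(\ell)$.
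\end{proof}

Separated copies are almost independent. The coupling used here is that of \cite[Proposition 2.6]{Da}.

\begin{proposition}\label{p:mix}
For every $K$ there is $C$ with the following property. Take at most $e^{KN}$ copies of $X(\ell)$ with $|b|\le N^K\ell^{-1/3}$. Suppose that any two bases either differ in time by at least $2\ell$, or have the same time and distance at least $N^C\ell^{2/3}$. Then the copies agree $N$-typically with independent random variables of the same law. The same holds for horizontal translates of $Y(\ell)$ with this spacing.
\end{proposition}

\begin{proof}
Rescale to $\ell=1$. By (L1) it suffices to treat each base time separately. Surround the bases by disjoint vertical strips of width $N^C$. In exponential last passage percolation, form an $i$th environment from the original weights in the $i$th strip and fresh weights elsewhere. These environments are independent. A passage time in the $i$th one equals the original passage time whenever both geodesics stay in the $i$th strip.

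By (L6), a subsequential limit couples $\cL$ with independent landscapes $\cL_i$ that have the same property for rational endpoints. Apply Proposition~\ref{p:reg}(a) to $\cL$ and $\cL_i$ around every base. Then, $N$-typically, $\cL=\cL_i$ on the middle half of the $i$th strip, for all $i$. Moreover, the geodesics that define the $i$th copy stay in this middle half for both landscapes. They are therefore the same geodesics.

For $Y$, also take independent Brownian motions whose increments on the respective strips are those of $W(\cdot,0)$. By Proposition~\ref{p:reg}(b), the maximizers in (L3) lie in the middle halves, so they agree as well.
\end{proof}

The next step passes from exceptional targets to the flow $\Gamma$.

\begin{proposition}\label{p:transfer}
For every $\varepsilon>0$ there is $\delta>0$ such that, for all $\ell$ and $r$,
\[
\P(X(\ell)\ge r)\ge\varepsilon\quad\Longrightarrow\quad\P(Y(\ell)\ge r)\ge\delta .
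\]
\end{proposition}

\begin{proof}
Rescale the box to $B(1)$. The threshold becomes $1/\ell$ and plays no role below. Consider the following conditions.
\begin{enumerate}[(i)]
\item All geodesics from $B(1)$ to $[-2,2]\times\{1\}$ cross time $0$ in $[-M,M]$.
\item For all $p\in B(1)$ we have $\cL(p;y,1)\le M-y^2/8$ for all $y$, and $\cL(p;y,1)\ge-M$ for $|y|\le2$.
\item No three pairwise disjoint geodesics run from $[-M,M]\times\{0\}$ to a subinterval of $[-2,2]\times\{1\}$ of length $2\eta$.
\end{enumerate}
For large $M$, conditions (i) and (ii) hold with probability at least $1-\varepsilon/4$. Suppose that (iii) fails for arbitrarily small $\eta$. By Proposition~\ref{p:reg}(a), a sequence of such triples converges uniformly to three geodesics with a common endpoint. By Corollary~\ref{c:basic}(c), these are disjoint on $(0,1)$. This gives a $3$-star at time $1$, which has probability zero. So we can fix $\eta<1$ such that all three conditions hold with probability at least $1-\varepsilon/2$.

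Assume the three conditions, and let $F_z$ with $z=(y,1)$ have an $r$-pattern as in the definition of $X$. On $[0,1]$, all its paths follow a single geodesic $\gamma$. We claim that one of the intervals $I=[y-\eta,y]$ and $I=[y,y+\eta]$ has the following property: every rightmost geodesic from a source to $I\times\{1\}$ meets $\gamma$ during $[0,1]$. Otherwise one such geodesic stays strictly left of $\gamma$ and another strictly right of it, contradicting (iii).

A rightmost geodesic from a source that meets $\gamma$ agrees with the original path up to the meeting point. Thus the pattern is preserved if its sources are sent to arbitrary targets in $I\times\{1\}$.

Divide $[-2,2]$ into finitely many equal intervals of length at most $\eta/2$. One of them lies in $I$. Hence there is a deterministic interval $J$ among them such that the following event has probability at least $c(\varepsilon)>0$: condition (ii) holds, and some $r$-pattern is preserved for all targets in $J\times\{1\}$. This event depends on $\cL$ up to time $1$.

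Let $y_J$ be the midpoint of $J$. By (L3), the event
\[
W(y',1)-W(y_J,1)<-2M+y'^2/8\qquad\text{for all }y'\notin J
\]
is independent of the previous one. Its probability is positive, and bounded below over the finitely many $J$. Together with (ii), it forces $\Gamma_p(1)\in J$ for all $p\in B(1)$. Then the pattern is a pattern of $\Gamma$.
\end{proof}

\begin{proposition}\label{p:grow}
For every $\delta>0$ there is $\Lambda(\delta)$ such that $\P(Y(\ell)\ge r)\ge\delta$ implies $\P(Y(\Lambda(\delta)\ell)\ge r+1)\ge1/2$.
\end{proposition}

\begin{proof}
Take sufficiently many translates of $Y(\ell)$ and apply Propositions~\ref{p:mix} and~\ref{p:reg}(b), with $N$ depending only on $\delta$. This gives $w=C(\delta)\ell^{2/3}$ such that, with probability at least $0.9$, the rectangle $[-w,w]\times[-\ell,0]$ contains an $r$-pattern together with its path up to time $0$.

The translates of this rectangle by $\pm2w$ are disjoint, so their patterns have unrelated roots. By coalescence and scaling, the paths from $(\pm3w,0)$ merge before time $Cw^{3/2}$ with probability at least $0.9$. With probability at least $0.7$ we thus obtain an $(r+1)$-pattern. A translation in time finishes the proof.
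\end{proof}

We turn to the upper tail. A pattern of excessive order contains many smaller ones, and most of those lie in separate boxes.

\begin{proposition}\label{p:split}
There is a constant $C_1$ with the following property. Let $n,r\ge0$, and suppose that
\begin{equation}\label{eq:hyp}
\P(X(2^{n-j})\ge r)\le(N+j)^{-C_1}e^{-4j}\qquad(1\le j\le n).
\end{equation}
Then $N$-typically $X(2^n)<r+C_1\log N$.
\end{proposition}

\begin{proof}
An $(r+s)$-pattern counted by $X(2^n)$ contains $2^s$ disjoint $r$-patterns. We show that $N$-typically there cannot be more than $N^C$ of them, where $C$ does not depend on $C_1$.

Say that such an $r$-pattern has \emph{class} $i$ if its duration lies in $(2^{n-i-1},2^{n-i}]$, and let $N_i=N+i$. For each $i$, apply Proposition~\ref{p:reg}(a) at scale $2^n$ and Proposition~\ref{p:thin}(b) at scale $2^{n-i-1}$, with parameter $CN_i$. The failure probabilities sum to at most $Ce^{-N}$. A pattern of class $i$ contains a segment of duration $2^{n-i-1}$ that ends at its root. Consequently,
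\begin{equation}\label{eq:crowd}
\text{each translate of $B(2^{n-i})$ contains at most $N_i^C$ roots of class $i$.}
\end{equation}

Put $j=j(i)=i-\lceil C_0\log N_i\rceil$, with $C_0$ so large that Proposition~\ref{p:trigger} applies to class $i$ with $\ell=2^{n-j}$ whenever $j\ge1$. The paths then continue long enough, since the roots have time at most $0$ and the target has time $2^n$.

If $j(i)\le0$, then $i\le C\log N$. By \eqref{eq:crowd}, these classes contain at most $N^C$ patterns altogether.

If $j(i)=j\ge1$, then $N_i\le C(N+j)$. Each pattern of class $i$ makes a nearby grid copy of $X(2^{n-j})$ at least $r$; call such a copy \emph{occupied}. The relevant copies belong to a deterministic family of size at most $(N+j)^C4^j$. By \eqref{eq:crowd}, each copy accounts for at most $(N+j)^C$ patterns. For large $C_1$, assumption~\eqref{eq:hyp} bounds the expected number of occupied copies at level $j$ by $e^{-2j}$.

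Hence $N$-typically no copy with $j>N$ is occupied. For $j\le N$, sort the copies by slope and by residue classes of their bases into $N^C$ families, each separated as in Proposition~\ref{p:mix}. Among independent events of total mean at most $e^{-2}$, at least $N$ occur with probability at most $e^{-2N}$. So $N$-typically every family has fewer than $N$ occupied copies. The total number of patterns is then at most $N^C$.
\end{proof}

We can now identify the typical order at scale $2^n$.

\begin{proposition}\label{p:kappa}
There are $\beta>0$ and positive numbers $(\kappa_n)_{n\ge0}$ with
\begin{equation}\label{eq:lip}
\beta\le\kappa_{n+1}-\kappa_n\le C
\end{equation}
such that, for all $n,t\ge0$,
\[
\P(X(2^n)\ge\kappa_n+t)\le C\exp(-2^{ct}),\qquad\P(Y(2^n)\ge\kappa_n-C)\ge\tfrac12 .
\]
\end{proposition}

\begin{proof}
Choose $\beta\le1/2$ with $\Lambda(1/2)\le2^{1/\beta}$, and put $\theta=(C_1+4)/\beta$. For a constant $\varepsilon\in(0,1)$ fixed below, define
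\begin{gather*}
k(n)=\min\{k\in\mathbb Z:\P(X(2^n)\ge k)\le\varepsilon\}\ge1,\\
\kappa_n=\max_{0\le m\le n}\{k(m)+\beta(n-m)\},
\end{gather*}
and $\kappa_{-1}=0$. The lower bound in \eqref{eq:lip} is immediate. We prove by induction on $n$ that
\begin{equation}\label{eq:ind}
\P(X(2^n)\ge\kappa_n+t)\le e^{-\theta t}\qquad(t\ge0).
\end{equation}

For large $t$ let $N=\lfloor e^{t/(4C_1)}\rfloor$ and $r=\lceil\kappa_{n-1}+t/2\rceil$. For $1\le j\le n$, the induction hypothesis gives
\[
\P(X(2^{n-j})\ge r)\le e^{-\theta(t/2+\beta(j-1))}\le e^{-t/4-(C_1+4)j}\le(N+j)^{-C_1}e^{-4j}.
\]
Proposition~\ref{p:split} therefore yields
\begin{equation}\label{eq:tail}
\P(X(2^n)\ge\kappa_{n-1}+t)\le C\exp\big(-e^{t/(4C_1)}\big)\qquad(t\ge t_0).
\end{equation}
The constants here do not depend on $\varepsilon$. Choose $t_1\ge t_0$ such that the right-hand side is at most $e^{-\theta t}$ for all $t\ge t_1$, and set $\varepsilon=e^{-\theta t_1}$. Then \eqref{eq:ind} follows from \eqref{eq:tail} for $t\ge t_1$, and from $\kappa_n\ge k(n)$ for $t<t_1$. This completes the induction.

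Estimate \eqref{eq:tail} is the asserted tail bound. With $t=t_1$ it also gives $k(n)\le\kappa_{n-1}+t_1+1$, which implies the upper bound in \eqref{eq:lip}.

Finally, let $m$ attain the maximum that defines $\kappa_n$. By Proposition~\ref{p:transfer}, $\P(Y(2^m)\ge k(m)-1)\ge\delta$ for a constant $\delta$. Apply Proposition~\ref{p:grow} once with $\delta$, and then $\lfloor\beta(n-m)\rfloor$ times with $1/2$. We obtain $\P(Y(\Lambda(\delta)2^n)\ge\kappa_n-1)\ge1/2$. Since $Y$ is nondecreasing and nonnegative, \eqref{eq:lip} gives the claim.
\end{proof}

\subsection{Asymptotics of the Register Function}

From now on all patterns are patterns of $\Gamma$. By \eqref{eq:lip}, changing the scale by a factor $N^C$ changes $\kappa_n$ by $O(\log N)$. This gives bounds that are uniform in space.

\begin{proposition}\label{p:UL}
For every $n\ge0$, the following statements hold $N$-typically.
\begin{enumerate}
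\item[(U)] Every pattern of duration at most $2^n$ with root in $Q_N(2^n)$ has order less than $\kappa_n+C\log N$.
\item[(L)] If $\kappa_n\ge C\log N$, then for every horizontal segment $I\times\{t\}\subset Q_N(2^n)$ of length $2^{2n/3}$, the rectangle $I\times[t-2^n,t]$ contains a pattern of order at least $\kappa_n-C\log N$, together with its path up to time $t$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (U), let $n'=n+\lceil C\log N\rceil$. By Propositions~\ref{p:reg}(b) and~\ref{p:trigger}, the order of the pattern is bounded by one of $e^{CN}$ grid copies of $X(2^{n'})$. Apply Proposition~\ref{p:kappa} with $t$ a large multiple of $\log N$.

For (L), let $n'=n-\lceil C\log N\rceil$. Divide each horizontal line with time in $2^{n'}\mathbb Z$ into intervals of length $2^{2n/3}/4$. Only $e^{CN}$ of these intervals are relevant. Each contains the bases of $CN$ translates of $Y(2^{n'})$ that are separated as in Proposition~\ref{p:mix}. By Proposition~\ref{p:kappa}, $N$-typically every interval has a translate that is at least $\kappa_{n'}-C$. Given $I\times\{t\}$, use an interval in the middle half of $I$, at the last grid time not after $t$. Proposition~\ref{p:reg}(b) keeps the pattern and its path inside the rectangle.
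\end{proof}

By scaling, (U) and (L) also hold at scale $h2^n$ for patterns with threshold $h$. Comparing two thresholds yields the growth rate.

\begin{proposition}\label{p:add}
There is $\alpha\in(0,\infty)$ such that $\kappa_n=\alpha n+O(\log(n+2))$.
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{eq:add}
|\kappa_{n+m}-\kappa_n-\kappa_m|\le C\log(n+m+2).
\end{equation}
Take $N$ to be a large multiple of $n+m+2$. All the $N$-typical statements used below then hold simultaneously with positive probability, on a region that contains $B(2^{n+m+1})$. Since \eqref{eq:add} is deterministic, this suffices. By \eqref{eq:lip} we may assume that $n$ and $m$ exceed a large multiple of $\log N$.

By (L), the box $B(2^{n+m})$ contains a pattern of order at least $\kappa_{n+m}-C\log N$. By (U), each of its subpatterns of order $\lceil\kappa_n+C\log N\rceil$ has duration greater than $2^n$. Replace each of them by a segment of duration $2^n$ ending at its root. The result is a pattern with threshold $2^n$, duration at most $2^{n+m}$ and order at least $\kappa_{n+m}-\kappa_n-C\log N$. By (U) for this threshold, its order is less than $\kappa_m+C\log N$.

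Conversely, by (L) for the threshold $2^n$, the box contains a pattern with this threshold and order at least $\kappa_m-C\log N$. By Corollary~\ref{c:basic}(a) at scale $2^n$, the basin of the root of each of its $1$-subpatterns contains a horizontal segment of length $N^{-C}2^{2n/3}$. By (L), this segment is crossed by the path of a pattern with threshold $1$ and order at least $\kappa_n-C\log N$. Substituting these patterns gives a pattern with threshold $1$, duration at most $2^{n+m+1}$ and order at least $\kappa_n+\kappa_m-C\log N$. By (U), its order is less than $\kappa_{n+m}+C\log N$. This proves \eqref{eq:add}.

The rest is the usual argument for almost additive sequences. By \eqref{eq:add}, the limit $\alpha(n)=\lim_j2^{-j}\kappa_{2^jn}$ exists, is additive in $n$, and differs from $\kappa_n$ by at most $C\sum_j2^{-j}\log(2^jn+2)$. Thus $\alpha(n)=\alpha n$, and $\beta\le\alpha\le C$ by \eqref{eq:lip}.
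\end{proof}

\begin{definition}
The \emph{Horton ratio} of the directed landscape is $R=2^{5/(3\alpha)}$.
\end{definition}

Take the paths $\Gamma_p$ for all $p\in B(\ell)$, and erase the first unit of time from each. What remains is a tree with finitely many leaves. Its register function $S(\ell)$ is the largest order of a pattern with sources in $B(\ell)$.

\begin{theorem}\label{thm:register}
For $\ell\ge3$ and $t\ge0$,
\begin{gather*}
\E S(\ell)=\log_R\ell^{5/3}+O(\log\log\ell),\\
\P\big(|S(\ell)-\E S(\ell)|\ge t\big)\le C\exp(-2^{ct}).
\end{gather*}
In particular, the variance of $S(\ell)$ is bounded.
\end{theorem}

\begin{remark}
For a uniform binary tree of size $n$, the mean is $\log_4n+O(1)$ \cite{FRV,Ke}. Here the area of the box takes the place of $n$.
\end{remark}

\begin{proof}
By (L), $N$-typically $S(2^n)\ge\kappa_n-C\log N$. For the upper bound, consider the $2^s$ disjoint $r$-patterns in an $(r+s)$-pattern with sources in $B(2^n)$. Those whose root comes after time $2^n$ contain disjoint segments over the times $[0,2^n]$. By Propositions~\ref{p:reg}(b) and~\ref{p:thin}(b), there are $N$-typically at most $N^C$ of these. So if $2^s>N^C$, some $r$-pattern has duration at most $2^{n+1}$, and (U) gives $r\le\kappa_n+C\log N$.

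Thus $|S(2^n)-\kappa_n|\le C\log N$ with probability at least $1-Ce^{-N}$, for every large $N$. Since $S$ is nondecreasing, \eqref{eq:lip} extends this to $2^n\le\ell\le2^{n+1}$. Both claims now follow from Proposition~\ref{p:add}.
\end{proof}

The same constant describes all basins of a large region simultaneously.

\begin{theorem}\label{thm:uniform}
With probability at least $1-Ce^{-N}$, every point $v$ of the network in $[-e^N,e^N]^2$ satisfies
\[
\big|\Reg(v)-\tfrac52\log_R(1+w(v))\big|\le C\log N .
\]
\end{theorem}

\begin{proof}
By Corollary~\ref{c:basic}(b), we may assume that all these basins lie in $Q_{CN}$. We may also assume (U), (L) and Corollary~\ref{c:basic}(a) on this region at all scales $2^n\le e^{CN}$. At these scales, $\kappa_n=\frac52\log_R2^{2n/3}+O(\log N)$.

If $w(v)>2^{2n/3}$, then (L) gives $\Reg(v)\ge\kappa_n-C\log N$. Conversely, suppose that $r=\Reg(v)\ge\kappa_n+C\log N+1$. By (U), the two $(r-1)$-patterns inside an $r$-pattern in the basin have duration greater than $2^n$. Corollary~\ref{c:basic}(a), applied at their junction, gives $w(v)\ge N^{-C}2^{2n/3}$.
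\end{proof}

\section{Horton's Laws}

\subsection{$r$-branches}

Call two points of order $r$ equivalent if one lies on the path of the other. This is an equivalence relation, because a point of order $r$ cannot have two unrelated points of order $r$ in its basin. The classes are the \emph{$r$-branches}. Each is an interval of a path. It ends at a finite time, since all paths coalesce and points of every order exist. Its downstream endpoint is its \emph{mouth}.

The basin of a branch is the union of the basins of its points. Distinct $r$-branches have disjoint basins. The \emph{area} of a branch is the area of its basin. Its \emph{length} is the supremum of the depths of its points, that is, the duration of the main channel.

Let $\nu_r$ be the expected number of $r$-branches with mouth in $[0,1)^2$. Define the mean length $L_r$ and the mean area $A_r$ as the expected total length and area of these branches, divided by $\nu_r$.

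\begin{theorem}\label{thm:horton}
For $r\ge2$,
\[
\nu_r=R^{-r}r^{O(1)},\qquad L_r=R^{3r/5}r^{O(1)},\qquad A_r=R^rr^{O(1)} .
\]
Moreover, $\nu_rA_r$, $L_r/A_r^{3/5}$ and $\nu_r/\nu_{r+1}$ are bounded away from $0$ and $\infty$.
\end{theorem}

\begin{remark}
The first formula is the counterpart of the term $n/4^r$ in \cite[Theorem 1]{HHP}. It implies $\nu_r^{-1/r}\to R$, which is the root-Horton law in the terminology of~\cite{KZ17}. The relation between $L_r$ and $A_r$ is Hack's law with exponent $3/5$.
\end{remark}

\begin{proof}
Let $d_r=2^{n(r)}$, where $n(r)=\min\{n:\kappa_n\ge r\}$. By \eqref{eq:lip} and Proposition~\ref{p:add}, the ratio $d_{r+1}/d_r$ is bounded and $d_r=R^{3r/5}r^{O(1)}$. It therefore suffices to prove that, up to constant factors,
\begin{equation}\label{eq:scales}
\nu_r\asymp d_r^{-5/3},\qquad\nu_rL_r\asymp d_r^{-2/3},\qquad\nu_rA_r\asymp1 .
\end{equation}

We start with the upper bounds. For each $r$-branch with mouth in $B(d_r)$, pick one of its points close to the mouth. By (U) and \eqref{eq:lip}, $N$-typically all these points have depth at least $N^{-C}d_r$. They are unrelated, so by Proposition~\ref{p:thin}(b) there are at most $N^C$ of them. As $N$ is arbitrary, their expected number is bounded, and $\nu_r\le Cd_r^{-5/3}$.

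By Corollary~\ref{c:basic}(b), the $r$-branches of length greater than $x$ have density at most $Cx^{-5/3}$. Hence
\[
\nu_rL_r\le d_r\nu_r+C\int_{d_r}^\infty x^{-5/3}\,dx\le Cd_r^{-2/3}.
\]
By translation invariance, $\nu_rA_r$ is the expected area of the part of $[0,1)^2$ that is covered by basins of $r$-branches. This is at most $1$.

For the lower bounds, fix a large constant $N$, and choose $s$ such that $2^s$ exceeds the bound $N^C$ of Proposition~\ref{p:thin}(b). For a suitable $n=n(r)+O(1)$, statement (L) gives an $(r+1+s)$-pattern in $B(2^n)$. Among the $2^s$ roots of its $(r+1)$-subpatterns, some root $u$ has depth at most $2^n$, by the choice of $s$.

A point of order $k\ge1$ has two unrelated points of order at least $k-1$ in its basin, and they cannot both have order at least $k$. So all lower orders occur in its basin. In particular, the basin of $u$ contains an $r$-branch and its mouth. By (U), the $(r-1)$-patterns in this basin have duration at least $cd_r$. By Corollary~\ref{c:basic}(a), the branch has length at least $cd_r$ and area at least $cd_r^{5/3}$.

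Thus, with probability at least $1/2$, a branch with these properties has its mouth in $B(Cd_r)$. This gives all three lower bounds in \eqref{eq:scales}.
\end{proof}

\subsection{Lateral Branches}

In a complete binary tree, every branch ends by joining a branch of the same order. We finish by showing that, in the geodesic tree, a positive proportion does not.

\begin{theorem}\label{thm:side}
The Horton ratio satisfies $R>2$.
\end{theorem}

\begin{proof}
Call an $r$-branch \emph{lateral} if the basin of its mouth contains, apart from the mouth itself, a point of order greater than $r$. Let $\nu_r^*$ be the density of lateral $r$-branches.

The basin of an $(r+1)$-branch contains finitely many $r$-branches, and at least two. The junction of any two of them lies on the $(r+1)$-branch, and the earliest such junction is its first point. So at least two $r$-branches have their mouth at this point, and they are not lateral. By translation invariance,
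\begin{equation}\label{eq:side}
\nu_r\ge2\nu_{r+1}+\nu_r^* .
\end{equation}

We now construct lateral branches. Let $n$ be large, and rescale so that the threshold is $2^{-n}$. Let $\gamma$ be the path from the origin. For $t\in\{0,1\}$, the paths from $(\gamma(t)+x,t)$ converge locally uniformly to $\gamma$ as $x\downarrow0$. Indeed, any limit consists of maximizers in (L3) and is nowhere to the left of $\gamma$. By Proposition~\ref{p:thin}(a), these paths merge with $\gamma$ at times tending to $t$.

The case $t=0$ shows that the basin of $(\gamma(1),1)$ has positive width. The law of this width does not depend on $n$. By (L), there is a constant $C_2$ such that this point has order at least $\kappa_n-C_2$ with probability at least $0.9$.

Say that two points off $\gamma$ belong to the same \emph{tributary} if their paths meet before reaching $\gamma$. Consider the tributaries that join $\gamma$ during $(1,2]$. By Proposition~\ref{p:thin}(b), only finitely many of them have depth above any given positive level, so there are countably many in all. Each meets the half-line $(\gamma(1),\infty)\times\{1\}$ in an interval, possibly empty or degenerate. By the case $t=1$, infinitely many of these intervals have positive length. Hence, for every $k$, there is almost surely such a tributary of positive width and of depth less than $2^{-k}$.

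Apply (U) with $N$ a large multiple of $k$. With probability at least $0.9$, all orders in this tributary are at most $\kappa_n-\beta k+C\log k$. Fix $k$ so large that this is less than $\kappa_n-C_2$. The tributary can be chosen independently of the threshold. So by (L) there is a constant $C_3$ such that, with probability at least $0.9$, its largest order is at least $\kappa_n-C_3$. The branch of largest order in the tributary has its mouth on $\gamma$ after time $1$, and is therefore lateral.

In the original units, we have shown the following. With probability at least $1/2$, a fixed rectangle of area $C2^{5n/3}$ contains the mouth of a lateral $r$-branch with $\kappa_n-C_3\le r\le\kappa_n$. For these $r$, estimate \eqref{eq:scales} gives $\nu_r\le C2^{-5n/3}$. Therefore
\[
\sum_{\kappa_n-C_3\le r\le\kappa_n}\frac{\nu_r^*}{\nu_r}\ge c\qquad\text{for all large }n .
\]
By \eqref{eq:lip}, for large $r$ at least $cr$ disjoint such ranges lie below $r$. Iterating \eqref{eq:side} gives $\nu_r\le C2^{-r}e^{-cr}$, and Theorem~\ref{thm:horton} shows that $R>2$.
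\end{proof}

\end{document}
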